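\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{const}[theorem]{Construction}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\FG}{FG}
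\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\BAR}{Bar}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
\newcommand{\Ssyn}{\bS^{\mathrm{syn}}}
\newcommand{\Zsyn}{\bZ^{\mathrm{syn}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}

\title{Formal Groups over the Synthetic Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedenlund and Moulinos lifted the degree filtration on the integer-valued polynomials to a bialgebra over the even filtration of the sphere.
We determine all filtered formal groups over $\bZ$ which have such a lift: they are the ordinary ones whose weights are $0$ or $1$. Lifts of objects and of morphisms are unique up to contractible choice.
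The main step is to deform formal groups to their normal cones over the even filtration of an arbitrary connective $\bE_\infty$-ring.
We also show that the synthetic sphere is the initial base over which the degree filtration lifts, among bases whose $w$th graded piece is $(2w+1)$-truncated.
Finally, we answer a question of Hedenlund and Moulinos by showing that the binomial monad does not lift to synthetic spectra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and Aim}

Let $\Int(\bZ)$ be the ring of rational polynomials that take integer values on $\bZ$.
It is the bialgebra of distributions on the formal multiplicative group $\Gm$, and its spectrum is the Hilbert additive group.
Filtering $\Int(\bZ)$ by degree corresponds to degenerating $\Gm$ to the formal additive group, and gives rise to the filtered circle of \cite{MRT22}; see \cite{Mou24, Dri23}.
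The formal additive group does not exist over the sphere \cite[Proposition 1.6.20]{Ell2}, so this filtration has no lift to filtered spectra \cite[Proposition 10.1]{Mou24}.

Hedenlund and Moulinos avoid this obstruction by working over the even filtration $\Ssyn=\fil^*_{\ev}\bS$ of Hahn--Raksit--Wilson \cite{HRW22}, whose modules are the even $\MU$-based synthetic spectra \cite{GIKR22, Pst23a}.
Write $\Zsyn$ for $\bZ$ with its trivial filtration.
The main theorem of \cite{HM24} provides a bicommutative bialgebra $\Ssyn_{\Int(\bZ)}$ over $\Ssyn$ with
\[
\Ssyn_{\Int(\bZ)}\otimes_{\Ssyn}\Zsyn\simeq \fil^*_{\deg}\Int(\bZ)\,.
\]
Its spectrum is the synthetic Hilbert additive group $\bH_{\mathrm{syn}}$.
The bialgebra is a bar construction on the dual of $\fil^*_{\ev}\bS[S^1]$. This synthetic circle was suggested by Raksit and is also studied by Antieau and Riggenbach \cite{AR24}.

That theorem concerns one object over one base.
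It leaves open which other filtered formal groups lift, whether the lift is unique, and whether a finer filtration of the sphere would have sufficed.
Hedenlund and Moulinos also ask whether the binomial monad itself lifts.
Our aim is to answer these four questions. The third is answered under a boundedness hypothesis, and the others in full.

\subsection*{Main Results}

\subsubsection*{The classification}

A filtered formal group over $\bZ$ is given by a commutative formal group law over $\bZ[\tau]$ which is homogeneous when $\tau$ has weight $-1$ and the coordinates $x_1,\dots,x_d$ have weights $w_1,\dots,w_d\in\bZ$.
We call the $w_i$ its \emph{weights}, and we identify the group with its filtered bialgebra of distributions.
For example, the law $x+y+\tau^wxy$ gives $\Int(\bZ)$ filtered by $w$ times the degree.
Setting $\tau=1$ gives the \emph{generic fiber}. It is \emph{ordinary} if it is of multiplicative type modulo every prime.

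Write $\FG(\Zsyn)$ for the category of filtered formal groups over $\bZ$.
Write $\FG(\Ssyn)$ for the $\infty$-category of connective bicommutative bialgebras over $\Ssyn$ whose base change lies in $\FG(\Zsyn)$.

\begin{maintheorem}\label{thm:A}
The base change functor $\FG(\Ssyn)\to\FG(\Zsyn)$ is fully faithful.
A filtered formal group over $\bZ$ lies in its essential image if and only if its generic fiber is ordinary and each of its weights is $0$ or $1$.
\end{maintheorem}

The theorem of Hedenlund and Moulinos is the existence statement for the law $x+y+\tau xy$.
Theorem~\ref{thm:A} shows that their lift is unique up to contractible choice, and that it is one of uncountably many in dimension one.
It also shows that $x+y+\tau^wxy$ has no lift for $w\geq2$.

\subsubsection*{Deformation to the normal cone}

The existence and uniqueness in Theorem~\ref{thm:A} come from a result which has no ordinarity hypothesis and holds over any connective ring.
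A \emph{base} is a filtered $\bE_\infty$-ring $R$ that filters a connective ring $R^0$ by increasingly connective spectra (Definition~\ref{def:base}).
It is \emph{$c$-bounded} if $\gr^wR$ is $(2w+c)$-truncated for all $w$.
Pstr\k{a}gowski's even filtration \cite{Pst23b} of any connective $\bE_\infty$-ring is a $0$-bounded base.
Throughout, formal groups are assumed to have free Lie algebras, which is automatic over $\bZ$.

\begin{maintheorem}\label{thm:B}
Let $R$ be a $0$-bounded base.
Passage to the generic fiber is an equivalence from the $\infty$-category of formal groups over $R$ with all weights equal to $1$ to the $\infty$-category of formal groups over $R^0$.
The same holds for pointed formal hyperplanes, which carry no group structure.
\end{maintheorem}

For a discrete ring with its trivial filtration, the inverse functor is the deformation to the normal cone, and the uniqueness is due to Moulinos \cite[Theorem 1.4]{Mou24}.
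Theorem~\ref{thm:B} applies for instance to the universal formal groups over spectral deformation rings, at any height.
It therefore filters the spectral group schemes constructed in \cite{Mou24}.

\subsubsection*{The optimal base}

The double-speed Postnikov filtration $\tau_{\geq2*}\bS$ is $1$-bounded and maps to $\Ssyn$.
The next result shows that, among $1$-bounded bases, nothing smaller than $\Ssyn$ supports the degree filtration.

\begin{maintheorem}\label{thm:C}
Let $R$ be a $1$-bounded base.
The degree filtration lifts to $R$, in the sense of Definition~\ref{def:lift}, if and only if there is a map of filtered $\bE_\infty$-rings $\Ssyn\to R$.
In that case the space of lifts and the space of maps are both contractible.
\end{maintheorem}

Thus $\Ssyn$ is the initial $1$-bounded base over which the degree filtration lifts.
This characterizes the Adams--Novikov filtration without reference to $\MU$.

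\subsubsection*{The binomial monad}

The free binomial ring on a generator $x$ is $\Int(\bZ)$, and multiplication by $n$ on the generator induces $f(x)\mapsto f(nx)$.
The following theorem rules out a lift of the binomial monad of \cite{KSZ23} to synthetic spectra.
It makes no assumption on the multiplication of the monad, or on ring structures on its values.

\begin{maintheorem}\label{thm:D}
Let $M=\Ssyn(w)$ for some $w\in\bZ$, and let $p$ be a prime.
There is no endofunctor $T$ of synthetic spectra with a natural transformation $u\colon\mathrm{id}\to T$ and an equivalence $|T(M)|\otimes\bZ\simeq\Int(\bZ)$ under which $u$ picks out $x$ and $T(p\cdot\mathrm{id}_M)$ induces $f(x)\mapsto f(px)$.
\end{maintheorem}

Here $|-|$ denotes the generic fiber.

\subsection*{Methods and Related Work}

Over a $0$-bounded base, a module with cells of dimension $2j$ in weight $j$ is determined by its generic fiber, with all of its structure.
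This principle is familiar from synthetic spectra \cite{Pst23a, GIKR22}.
A power series ring with generators of weight one is not such a module, but its double bar construction is, and the ring can be recovered from that by descent.
Passing through a bar construction is the idea of \cite{HM24}; taking a second one is what gives uniqueness and removes the dependence on $\Gm$.

For the obstructions in Theorem~\ref{thm:A} we use the Tate-valued Frobenius of Nikolaus and Scholze \cite{NS18}.
It was used to put Frobenius lifts on flat $\bE_\infty$-rings in \cite{CNY24}, and to obstruct lifts of group schemes by Szafarczyk \cite{Sza26}.
The new point is its interaction with the filtration, which bounds the weights.
The rigidity of lifts of perfect rings is due to Lurie \cite{Ell2}, and its integral form to Antieau \cite{Ant23}.
The unfiltered Corollary~\ref{cor:overS} is close to these works and may be known to experts.

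\subsection*{A Remaining Question}

We do not know whether every base over which the degree filtration lifts receives a map from $\Ssyn$.
Our proof of Theorem~\ref{thm:C} uses $1$-boundedness to lift maps between modules, and gives no information without it.

\subsection*{Terminology and Notation}

\begin{itemize}
\item Filtrations are decreasing. A filtered spectrum $X$ has terms $X^w$, shifts $X(j)^w=X^{w-j}$, and generic fiber $|X|=\operatorname{colim}_wX^w$. The trivial filtration on a spectrum $E$ is $L_0E$. We call $X$ connective if every $X^w$ is connective. Each $\pi_nX$ is a graded $\bZ[\tau]$-module, with $\tau$ of weight $-1$.
\item A spectrum is $n$-truncated if its homotopy groups vanish above degree $n$. We write $\Map$ for mapping spaces, $\map$ for mapping spectra, and $X^\vee$ for the linear dual of a module.
\item Algebras are commutative and coalgebras are cocommutative. A bialgebra is a commutative monoid in coalgebras, or equivalently a cocommutative comonoid in algebras \cite[\S3.3]{Ell1}.
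\item The space of maps between two algebras, coalgebras or bialgebras $X$ and $Y$ is a limit of the spaces of module maps $X^{\otimes m}\to Y^{\otimes n}$, naturally in symmetric monoidal functors. For bialgebras it is also a limit of the spaces of algebra maps $X^{\otimes m}\to Y^{\otimes n}$. We use this without further comment.
\end{itemize}

\section{Filtered Bases and Pure Modules}

This section contains the linear part of the argument.
We introduce bases in \S\ref{sec:bases}, and in \S\ref{sec:pure} we single out the modules that are determined by their generic fibers.

\subsection{Filtered bases}\label{sec:bases}

\begin{definition}\label{def:base}
A \emph{base} is a filtered $\bE_\infty$-ring $R$ with the following properties:
\begin{enumerate}
\item $R^0$ is connective, and $R^0\to R^w$ is an equivalence for $w\leq0$;
\item $R^w$ is $1$-connective for $w\geq1$, and its connectivity tends to infinity with $w$.
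\end{enumerate}
It is \emph{$c$-bounded} if $\gr^wR$ is $(2w+c)$-truncated for all $w$.
\end{definition}

A base is complete and has generic fiber $R^0$.
We always write $k=\pi_0R^0$, so that $\pi_0R=L_0k=k[\tau]$.

\begin{example}\label{ex:bases}
\leavevmode
\begin{enumerate}
\item By \cite{HRW22} we have $\Ssyn\simeq\Tot\tau_{\geq2*}(\MU^{\otimes\bullet+1})$. This is a complete filtration of $\bS$, with
\[
\pi_{2w-s}\gr^w\Ssyn\cong\Ext^{s,2w}_{\MU_*\MU}(\MU_*,\MU_*)\,.
\]
These groups vanish unless $0\leq s\leq w$, and they are finite for $w>0$. So $\Ssyn$ is a $0$-bounded base with $\pi_0\Ssyn=\Zsyn$. Moreover, $\fil^w_{\ev}\bS$ is $w$-connective, and $\pi_n\fil^w_{\ev}\bS$ is finite for $n>0$.
\item Let $E$ be a connective $\bE_\infty$-ring. Its even filtration in the sense of Pstr\k{a}gowski is a complete and exhaustive filtration by $\bE_\infty$-rings, with $\gr^w$ concentrated in degrees $[w,2w]$ and zero for $w<0$ \cite[\S1]{Pst23b}. It is therefore a $0$-bounded base. So is $L_0k$, for a discrete ring $k$.
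\item For $E$ as in (2), the filtration $\tau_{\geq2*}E$ is a $1$-bounded base.
\end{enumerate}
\end{example}

\begin{rmk}\label{rmk:nakayama}
Let $X$ be a connective $R$-module. If $X\otimes_R\pi_0R$ is $n$-connective, then so is $X$, and the two have the same $\pi_n$.
Hence base change to $\pi_0R$ detects equivalences of connective modules.
It also detects \emph{free} modules, by which we mean direct sums of shifts $R(j)$.
\end{rmk}

\subsection{Pure modules}\label{sec:pure}

\begin{definition}
An $R$-module $X$ is \emph{pure} if it is the colimit of a sequence $0=X_{-1}\to X_0\to X_1\to\cdots$ in which $X_j/X_{j-1}$ is a finite sum of copies of $R[2j](j)$.
Pure modules over a connective $\bE_\infty$-ring $E$ are defined in the same way, using $E[2j]$.
\end{definition}

Attaching cells and using Remark~\ref{rmk:nakayama}, we see that a connective module $X$ is pure if and only if $X\otimes_R\pi_0R$ is a direct sum of modules $(\pi_0R)[2j](j)$ with $j\geq0$, finitely many for each $j$.
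In particular, pure modules are closed under tensor products and base change.
A pure module $X$ is constant in weights $\leq0$.
It is also complete, because the connectivity of $X^w$ tends to infinity with $w$.

\begin{lemma}\label{lem:truncated}
Let $R$ be a $c$-bounded base, and let $X$ and $Y$ be pure $R$-modules.
\begin{enumerate}
\item The spectrum $|Y|/Y^w$ is $(2w+c-2)$-truncated for every $w$.
\item The cofiber of $\map_R(X,Y)\to\map_{R^0}(|X|,|Y|)$ is $(c-2)$-truncated.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Y=R[2i](i)$ we have $|Y|/Y^w=(R^0/R^{w-i})[2i]$.
This is an extension of the spectra $(\gr^vR)[2i]$ with $0\leq v<w-i$, each of which is $(2w+c-2)$-truncated.
Truncated spectra are closed under extensions and filtered colimits, so (1) follows.

The cofiber in (2) is $\map_R(X,Y')$, where $Y'$ is the filtered module with terms $|Y|/Y^w$.
For $X=R[2j](j)$ it equals $(|Y|/Y^j)[-2j]$, which is $(c-2)$-truncated by (1).
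The general case follows by taking extensions and limits.
\end{proof}

\begin{proposition}\label{prop:pure}
If $R$ is $1$-bounded, then the symmetric monoidal functor $X\mapsto|X|$ from pure $R$-modules to pure $R^0$-modules is fully faithful.
If $R$ is $0$-bounded, then it is an equivalence.
\end{proposition}

\begin{proof}
For $c=1$, the map in Lemma~\ref{lem:truncated}(2) is bijective on $\pi_n$ for $n\geq0$.
For $c=0$ it is also bijective on $\pi_{-1}$.
The attaching maps of a pure $R^0$-module can then be lifted one skeleton at a time.
\end{proof}

\section{The Synthetic Deformation to the Normal Cone}

Here we prove Theorem~\ref{thm:B}.
In \S\ref{sec:hyp} we define formal groups over a base and pass to their rings of functions.
In \S\ref{sec:bar} we resolve these rings by pure modules, and in \S\ref{sec:def} we apply Proposition~\ref{prop:pure} to the resolution.

\subsection{Formal hyperplanes and formal groups}\label{sec:hyp}

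The following is a filtered form of the definitions in \cite[\S1]{Ell2}.

\begin{definition}
Let $R$ be a base.
A \emph{pointed hyperplane} over $R$ with \emph{weights} $w_1,\dots,w_d$ is a connective coaugmented $R$-coalgebra $C$ such that $C\otimes_R\pi_0R$ is the divided power coalgebra on a free $\pi_0R$-module with generators of weights $-w_1,\dots,-w_d$.
A \emph{formal group} over $R$ is a bialgebra whose underlying coaugmented coalgebra is a pointed hyperplane.
We write $\Hyp(R)$ and $\FG(R)$ for these $\infty$-categories, and $\Hyp_1(R)$ and $\FG_1(R)$ for the full subcategories of objects with all weights equal to $1$.
Omitting the weights defines $\Hyp(E)$ and $\FG(E)$ for a connective $\bE_\infty$-ring $E$.
\end{definition}

By Remark~\ref{rmk:nakayama}, a pointed hyperplane $C$ is a free module.
The ring $\pi_0C^\vee$ is a graded power series ring on \emph{coordinates} $x_i$ of weight $w_i$.
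The tensor product is the categorical product in $\Hyp(R)$, and $\FG(R)$ is the $\infty$-category of commutative monoids there.

Lurie proves that $C\mapsto C^\vee$ is fully faithful from smooth $E$-coalgebras to adic $E$-algebras \cite[Theorem 1.3.15]{Ell2}.
An augmented map is automatically continuous.
Hence duality embeds $\Hyp(E)^{\op}$ fully faithfully into augmented $E$-algebras.
We need the filtered counterpart of this.

Let $\Pow(R)$ be the $\infty$-category of complete augmented $R$-algebras $A$ with the following property.
There are classes $x_1,\dots,x_d$ of weight $1$ in $\pi_0$ of the augmentation ideal, such that the map $\bigoplus_{\alpha\in\mathbb{N}^d}R(|\alpha|)\to A$ given by the monomials $x^\alpha$ is an equivalence on associated graded objects.
Then $A\simeq\prod_\alpha R(|\alpha|)$, and $\pi_0A$ is $k[[x_1,\dots,x_d]]$ with its adic filtration.

\begin{lemma}\label{lem:duality}
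Duality is an equivalence $\Hyp_1(R)^{\op}\simeq\Pow(R)$, and the natural map $|C^\vee|\to|C|^\vee$ is an equivalence for $C\in\Hyp_1(R)$.
\end{lemma}

\begin{proof}
Consider the modules $X=\bigoplus_{j\geq0}R(-j)^{n_j}$ with each $n_j$ finite.
The dual $X^\vee=\prod_jR(j)^{n_j}$ is the completion of $\bigoplus_jR(j)^{n_j}$.
So duality carries tensor products of such modules to completed tensor products.
Since $R$ is complete, we also get $X^{\vee\vee}\simeq\prod_jR(-j)^{n_j}$.
The connectivity of $R(-j)^w=R^{w+j}$ tends to infinity with $j$, so this product agrees with the sum.
Thus $X\simeq X^{\vee\vee}$, and duality is a symmetric monoidal anti-equivalence from these modules onto their duals.

It therefore matches coaugmented coalgebras with complete augmented algebras.
On $\pi_0$, a basis of divided powers is dual to a basis of monomials, which gives the first claim.
For the second, note that $X^\vee$ is constant in weights $\leq0$, with value $\prod_j(R^0)^{n_j}=|X|^\vee$.
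\end{proof}

\subsection{The double bar resolution}\label{sec:bar}

\begin{const}
Let $S$ be an ordinary, filtered or graded $\bE_\infty$-ring, and let $A$ be an augmented $S$-algebra.
Put $\BAR(A)=S\otimes_AS$, and let $N^\bullet A$ be the \v{C}ech conerve of the augmentation $A\to S$.
This is a cosimplicial augmented algebra with $N^nA\simeq\BAR(A)^{\otimes n}$.
Repeating the construction gives a bicosimplicial augmented algebra
\[
\cN A=N^\bullet N^\bullet A\,,
\]
whose terms are the tensor powers $\BAR^2(A)^{\otimes mn}$.
There is a natural map $A\to\Tot\cN A$.
The formation of $\cN A$ commutes with base change, with $\gr$, and with $|-|$.
\end{const}

\begin{lemma}\label{lem:koszul}
Let $A\to A'$ be a map of augmented algebras lying over a map $S\to S'$.
Suppose that homogeneous classes $x_1,\dots,x_d\in\pi_0A$ form a regular sequence on $\pi_*A$ and on $\pi_*A'$, and generate both augmentation ideals.
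Then $\BAR(A)\otimes_SS'\simeq\BAR(A')$ and $\cN A\otimes_SS'\simeq\cN A'$.
\end{lemma}

\begin{proof}
The $A$-module $S$ is the Koszul complex $A/(x_1,\dots,x_d)$.
Hence $S\otimes_AA'\simeq A'/(x_1,\dots,x_d)\simeq S'$.
Tensoring with $S'$ over $A'$ gives the first equivalence, and the second follows termwise.
\end{proof}

\begin{lemma}\label{lem:convergence}
\leavevmode
\begin{enumerate}
\item Let $S$ be a graded $\bE_\infty$-ring and $M$ an $S$-module, both concentrated in weights $\geq0$. Let $A$ be an augmented $S$-algebra whose augmentation ideal is concentrated in weights $\geq1$. Then $A\otimes_SM\simeq\Tot(\cN A\otimes_SM)$.
\item Let $A\in\Pow(R)$. Then the terms of $\cN A$ are pure, $\cN A\otimes_R\pi_0R\simeq\cN(\pi_0A)$, and $A\simeq\Tot\cN A$.
\item The statements in (2) also hold over a connective $\bE_\infty$-ring $E$, for $A=C^\vee$ with $C\in\Hyp(E)$.
\end{enumerate}
\end{lemma}

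\begin{proof}
Let $J$ be the augmentation ideal of $A$.
The fiber of the map from $A\otimes_SM$ to the $n$th partial totalization of $N^\bullet A\otimes_SM$ is $J^{\otimes_A(n+1)}\otimes_SM$; see \cite[Proposition 2.14]{MNN17}.
In the situation of (1), this fiber is concentrated in weights $>n$.
Each $N^mA$ satisfies the same hypothesis as $A$, so we may apply this observation twice.
This proves (1).

For (2), apply Lemma~\ref{lem:koszul} to the maps $A\to\pi_0A\leftarrow k[\tau][x_1,\dots,x_d]$.
This gives the base change formula, and identifies $\BAR^2(A)\otimes_R\pi_0R$ with the double bar construction of a polynomial ring.
The homotopy of the latter is a divided power algebra on $d$ classes of degree $2$ and weight $1$.
So $\BAR^2(A)$ is pure, and so are its tensor powers.
Now $A\to\Tot\cN A$ is a map of complete objects, and it is an equivalence on $\gr$ by (1).

In (3), purity and base change are proved in the same way.
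The algebra $E\simeq A/(x_1,\dots,x_d)$ is a dualizable $A$-module, so $\Tot N^\bullet A$ is the completion of $A$ with respect to $E$ \cite[Proposition 2.21]{MNN17}.
Since $\pi_*A=(\pi_*E)[[x_1,\dots,x_d]]$, we have $A\simeq\lim_nA/(x_1^n,\dots,x_d^n)$, so $A$ is already complete.
Each $N^mA$ is connective with $1$-connective augmentation ideal.
The second totalization therefore converges, by the formula for the fibers above.
\end{proof}

\subsection{Existence and uniqueness}\label{sec:def}

\begin{proposition}\label{prop:def}
Let $R$ be a $1$-bounded base.
The generic fiber functor $\Hyp_1(R)\to\Hyp(R^0)$ is fully faithful.
An object $C_0$ lies in its essential image if and only if $\BAR^2(C_0^\vee)$ is the generic fiber of a pure $R$-module.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:duality} and Lurie's duality theorem, we may work with augmented algebras.
For $A,B\in\Pow(R)$, there is a commutative diagram
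\[
\begin{tikzcd}
\Map(A,B)\arrow[r]\arrow[d] & \Map(\cN A,\cN B)\arrow[r]\arrow[d] & \lim_{\Delta\times\Delta}\Map(A,\cN B)\arrow[d]\\
\Map(|A|,|B|)\arrow[r] & \Map(\cN|A|,\cN|B|)\arrow[r] & \lim_{\Delta\times\Delta}\Map(|A|,\cN|B|)\,.
\end{tikzcd}
\]
Both horizontal composites are equivalences by Lemma~\ref{lem:convergence}.
So the left vertical map is a retract of the middle one, which is an equivalence by Proposition~\ref{prop:pure}.
This proves full faithfulness.

The condition on $\BAR^2(C_0^\vee)$ is necessary by Lemma~\ref{lem:convergence}(2).
Suppose that it holds, and put $A_0=C_0^\vee$.
Every term of $\cN A_0$ then lifts to a pure module.
By Proposition~\ref{prop:pure}, $\cN A_0$ lifts to a bicosimplicial augmented $R$-algebra $D$ with pure terms.
Put $A=\Tot D$.
This algebra is complete and constant in weights $\leq0$, so $|A|=A^0\simeq A_0$ by Lemma~\ref{lem:convergence}(3).
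It remains to show that $A\in\Pow(R)$.

Choose coordinates $x_1,\dots,x_d\in\pi_0A_0$.
Let $A_k\in\Pow(\pi_0R)$ be the ring $k[[x_1,\dots,x_d]]$ with its adic filtration.
The diagrams $D\otimes_R\pi_0R$ and $\cN A_k$ have pure terms and the same generic fiber $\cN(\pi_0A_0)$.
Proposition~\ref{prop:pure} for the base $\pi_0R$ gives an equivalence
\begin{equation}\label{eq:Dk}
D\otimes_R\pi_0R\simeq\cN A_k\,.
\end{equation}
Totalizing, we get a map $A\to A_k$ whose generic fiber is $A_0\to\pi_0A_0$.

The only cell of weight $0$ in each term of $D$ is the unit.
So the augmentation ideal of $A$ has vanishing $\gr^0$, and the $x_i$ lift to classes of weight $1$ in it.
These classes map to the coordinates of $A_k$, because $A_k$ has no $\tau$-torsion.
Their monomials define a map $F=\bigoplus_\alpha R(|\alpha|)\to A$.
For a $\gr R$-module $M$ in weights $\geq0$, consider the induced map
\[
\theta_M\colon\gr F\otimes_{\gr R}M\longrightarrow\Tot(\gr D\otimes_{\gr R}M)\,.
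\]
We must show that $\theta_{\gr R}$ is an equivalence.

Suppose first that $M$ is restricted along $\gr R\to k$.
By \eqref{eq:Dk}, the map $\theta_M$ is then the map of Lemma~\ref{lem:convergence}(1) for the graded algebra $\gr A_k=k[x_1,\dots,x_d]$, so it is an equivalence.
Now fix a weight $w$.
The map $\theta_M$ is exact in $M$, and its weight $w$ part depends only on the quotient of $M$ in weights $\leq w$.
For $M=\gr R$, boundedness shows that this quotient is a finite extension of the modules $(\pi_t\gr^iR)[t](i)$, which are restricted from $k$.
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $R$ is $0$-bounded, the condition in Proposition~\ref{prop:def} always holds, by Lemma~\ref{lem:convergence}(3) and Proposition~\ref{prop:pure}.
So $\Hyp_1(R)\simeq\Hyp(R^0)$.
Passing to commutative monoids gives $\FG_1(R)\simeq\FG(R^0)$.
\end{proof}

We write $\Def$ for the inverse equivalence.
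It also induces an equivalence on abelian group objects, which are the formal groups in the sense of \cite{Ell2}.

\section{Formal Groups over the Synthetic Sphere}

This section proves Theorem~\ref{thm:A}.
In \S\ref{sec:ordinary} we treat the generic fiber, and in \S\ref{sec:weights} we bound the weights.
In \S\ref{sec:proofA} we assemble a general group from pieces of weight $0$ and weight $1$.
Some consequences are collected in \S\ref{sec:consequences}.

\subsection{Ordinary formal groups}\label{sec:ordinary}

Let $G\in\FG(\bZ)$, and let $\fg\subset G$ be its Lie algebra of primitive elements.
The $p$th power map of the ring $G/p$ is an endomorphism of bialgebras.
An endomorphism of a formal group is invertible exactly when it is invertible on the Lie algebra.
So $G/p$ is a perfect ring if and only if $D\mapsto D^p$ is bijective on $\fg/p$.
This is the condition that $G$ be of multiplicative type over $\bF_p$, and $G$ is \emph{ordinary} if it holds for all $p$.

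The next lemma is essentially contained in \cite[\S5.2]{Ell2} and \cite[\S7]{Ant23}.

\begin{lemma}\label{lem:perfect}
Let $A$ be a torsion-free ring such that $A/p$ is perfect for all $p$.
There is a connective $\bE_\infty$-ring $\bS_A$ with $\bS_A\otimes\bZ\simeq A$.
For any such $\bS_A$, and any connective $\bE_\infty$-ring $B$ whose higher homotopy groups each have finite exponent, we have $\Map_{\CAlg}(\bS_A,B)\simeq\Hom(A,\pi_0B)$.
\end{lemma}

\begin{proof}
The $\bE_\infty$-cotangent complex of a perfect $\bF_p$-algebra over $\bF_p$ vanishes \cite[\S2.2]{Ant23}.
So the $\bE_\infty$-cotangent complex of $A$ over $\bZ$ is rational, and it has no nonzero maps to any shift of a module of finite exponent.
The Postnikov towers of $\bS$ and $B$ consist of square-zero extensions by such modules.
Both claims now follow from the deformation theory of \cite[\S\S7.4.1--7.4.2]{HA}.
\end{proof}

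For the converse we use the Tate-valued Frobenius of an $\bE_\infty$-ring $A$ \cite[\S IV.1]{NS18}. This is the natural ring map
\[
\varphi\colon A\longrightarrow(A^{\otimes p})^{tC_p}\longrightarrow A^{tC_p}
\]
given by the Tate diagonal followed by multiplication.
For a discrete ring it induces the $p$th power map $A\to A/p$ on $\pi_0$.

Let $G\in\FG(\bS)$, with coordinates $x_1,\dots,x_d$ and dual primitive elements $D_1,\dots,D_d\in\pi_0G$.
The spectrum $G^\vee$ is a product of copies of $\bS$.
The Tate construction commutes with products of connective spectra, and $\bS^{tC_p}\simeq\bS^\wedge_p$ by the theorems of Lin and Gunawardena \cite{Lin80, Gun80}.
So the Frobenius of $G^\vee$ induces a ring map
\[
\varphi\colon\bZ[[x_1,\dots,x_d]]\longrightarrow\bZ_p[[x_1,\dots,x_d]]\,.
\]

\begin{lemma}\label{lem:frobenius}
For $G\in\FG(\bS)$, the formal group $\pi_0G$ is ordinary.
The matrix of linear coefficients $\langle D_j,\varphi(x_i)\rangle$ is $p$ times an element of $\mathrm{GL}_d(\bZ_p)$.
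\end{lemma}

\begin{proof}
Naturality for $G^\vee\to\pi_0G^\vee$ shows that $\varphi(f)\equiv f^p$ modulo $p$.
Naturality for the augmentation shows that $\varphi$ is continuous.
Naturality for the duals of the multiplication and the two projections $G\otimes G\to G$ shows that $\varphi$ respects the group law.
So the transpose of $\varphi$ is a bialgebra endomorphism $\psi$ of $\pi_0G\otimes\bZ_p$.
Since $\varphi(x_i)\equiv x_i^p$, the restriction of $\psi$ to the Lie algebra has the form $pU$.

Let $D$ be primitive.
Then $D^p$ is primitive modulo $p$, so $D^p=D'+pE$ with $D'$ primitive and $E\in\pi_0G$.
The Leibniz rule gives $\langle D^p,x_i^p\rangle=p!\,\langle D,x_i\rangle^p$ and $\langle D',x_i^p\rangle=0$.
Therefore, modulo $p$,
\[
\langle\psi E,x_i\rangle=\langle E,\varphi(x_i)\rangle\equiv\langle E,x_i^p\rangle=(p-1)!\,\langle D,x_i\rangle^p\equiv-\langle D,x_i\rangle\,.
\]
On the other hand, applying $\psi$ to $D^p=D'+pE$ and dividing by $p$ gives
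\[
\psi E=p^{p-1}(UD)^p-UD'\equiv-UD'\,.
\]
Together these show that $UD'\equiv D$.
So $U$ is inverse to the map $D\mapsto D^p$ on the finite-dimensional space $\fg/p$, and both are invertible.
\end{proof}

\begin{corollary}\label{cor:overS}
The functor $\FG(\bS)\to\FG(\bZ)$ is fully faithful, and its image consists of the ordinary formal groups.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:perfect}, $A\mapsto\bS_A$ is an equivalence onto the full subcategory of all connective lifts of such rings $A$, and it preserves tensor products.
So ordinary formal groups and their morphisms lift uniquely.
No other formal groups lift, by Lemma~\ref{lem:frobenius}.
\end{proof}

\subsection{The weights}\label{sec:weights}

\begin{proposition}\label{prop:weights}
Every weight of a formal group $G$ over $\Ssyn$ is $0$ or $1$.
\end{proposition}

\begin{proof}
Fix a prime $p$. Choose coordinates $x_i$ of weight $w_i$, with dual primitive elements $D_i$ of weight $-w_i$.

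Suppose that $w_i$ is the smallest weight.
Every nonzero homogeneous primitive element of $\pi_0G/p$ then has weight at most $-w_i$.
The element $D_i^p$ is primitive of weight $-pw_i$, and it is nonzero because $\pi_0|G|$ is ordinary.
So $-pw_i\leq-w_i$, and all weights are nonnegative.
In particular, the filtered ring $A=G^\vee$ has $A^0=|G|^\vee$.

Now suppose that $w=w_i$ is the largest weight, and that $w\geq2$.
By Lemma~\ref{lem:frobenius}, there is an index $j$ with $\langle D_j,\varphi(x_i)\rangle=pv$ for a unit $v\in\bZ_p$.
The multiplication $(A^w)^{\otimes p}\to A^{pw}$ is $C_p$-equivariant for the trivial action on the target.
Evaluation on $D_j$ is a map $A\to\Ssyn(w_j)$.
We obtain a commutative diagram
\[
\begin{tikzcd}
A^w\arrow[r]\arrow[d] & (A^{pw})^{tC_p}\arrow[r,"D_j"]\arrow[d] & (\fil_{\ev}^{pw-w_j}\bS)^{tC_p}\arrow[d]\\
A^0\arrow[r,"\varphi"] & (A^0)^{tC_p}\arrow[r,"D_j"] & \bS^{tC_p}\,.
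\end{tikzcd}
\]
We have $x_i\in\pi_0A^w$ and $pw-w_j\geq(p-1)w\geq p$.
So $pv\in\pi_0\bS^{tC_p}$ lifts to $\pi_0(\fil^p_{\ev}\bS)^{tC_p}$.

The $\bE_\infty$-ring $\ku$ is even, so the map $\fil^p_{\ev}\bS\to\ku$ factors through $\tau_{\geq2p}\ku$.
Hence the image of $pv$ in $\pi_0\ku^{tC_p}$ is divisible by $\beta^p$, where $\beta$ is the Bott class.
Recall that $\pi_*\ku^{tC_p}=\bZ[\beta]((t))/[p](t)$, with $t$ of degree $-2$ and $[p](t)=((1+\beta t)^p-1)/\beta$.
In degree zero this is the discrete valuation ring $\bZ_p[\zeta_p]$, with uniformizer $\beta t=\zeta_p-1$.
An element of degree zero that is divisible by $\beta^p$ has valuation at least $p$.
But $pv$ has valuation $p-1$, a contradiction.
\end{proof}

\subsection{Proof of the classification}\label{sec:proofA}

In this subsection $R$ is $\Ssyn$ or $\Zsyn$, and a bar denotes base change to $\Zsyn$.
For $K\in\FG(R^0)$, we write $K_R=R\otimes_{R^0}K$. This is a formal group over $R$ with all weights equal to $0$.

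\begin{lemma}\label{lem:constant}
Let $K\in\FG(R^0)$, and let $G\in\FG(R)$ have nonnegative weights.
\begin{enumerate}
\item The map $\Map(G,K_R)\to\Map(|G|,K)$ is an equivalence. In particular, there is a natural map $G\to|G|_R$.
\item If $R=\Ssyn$, then $\Map(K_R,G)\to\Map(\overline{K_R},\overline{G})$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $G^{\otimes m}$ is free on generators of weights $\leq0$, and $K_R^{\otimes n}$ is constant in weights $\leq0$.
So module maps between them are the same as maps between their generic fibers. This gives (1).

For (2), the space of $R$-algebra maps $K_R^{\otimes m}\to G^{\otimes n}$ is $\Map_{\CAlg}(K^{\otimes m},(G^{\otimes n})^0)$.
The spectrum $(G^{\otimes n})^0$ is a sum of spectra $\fil^j_{\ev}\bS$, so its higher homotopy groups have finite exponent by Example~\ref{ex:bases}(1).
Since $\pi_0K$ is ordinary, Lemma~\ref{lem:perfect} shows that this space is unchanged by base change to $\Zsyn$.
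\end{proof}

\begin{lemma}\label{lem:pullback}
Let $C'\to C''\leftarrow C_1$ be maps of $R$-coalgebras.
Suppose that there is a module map $C'\to V$ for which the composite $C'\to C'\otimes C'\to V\otimes C''$ is an equivalence.
Then the fiber product $C'\times_{C''}C_1$ exists in coalgebras, has underlying module $V\otimes C_1$, and is preserved by base change.
\end{lemma}

\begin{proof}
Regard the three objects as algebras in $\Mod_R^{\op}$, and embed this $\infty$-category in its presheaves with the Day convolution.
There, pushouts of algebras are relative tensor products.
The hypothesis says that $C'$ is the free $C''$-module on $V$.
So the pushout has underlying object $V\otimes C_1$, which is representable, and it is therefore also the pushout in $\CAlg(\Mod_R^{\op})$.
Base change preserves both the hypothesis and this formula.
\end{proof}

We next decompose a filtered formal group over $\bZ$.

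\begin{lemma}\label{lem:classical}
Let $G\in\FG(\Zsyn)$ have weights in $\{0,1\}$ and ordinary generic fiber.
There is a cofiber sequence $G_0\to G\to G_1$ of formal groups with the following properties.
\begin{enumerate}
\item $G_0=|G_0|_{\Zsyn}$, the group $G_1$ has all weights equal to $1$, and $|G_0|$ and $|G_1|$ are ordinary.
\item $G$ is a free $G_0$-module, and $G\cong G_0\otimes G_1$ as coalgebras over $G_1$.
\item The following square is a pullback, for $R=\Zsyn$:
\begin{equation}\label{eq:square}
\begin{tikzcd}
G\arrow[r]\arrow[d] & {|G|_R}\arrow[d]\\
G_1\arrow[r] & {|G_1|_R}\,.
\end{tikzcd}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y$ for the coordinates of weight $0$ and $x$ for those of weight $1$.
A homogeneous power series of weight $1$ lies in the ideal generated by the coordinates of weight $1$.
So $G_0=\{x=0\}$ is a subgroup.
Its group law has weight $0$ and involves only coordinates of weight $0$, so it does not involve $\tau$.

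Let $Z=\{y=0\}$, a pointed subhyperplane of $G$.
The multiplication $G_0\otimes Z\to G$ is an isomorphism on tangent spaces.
It is therefore an isomorphism of coalgebras and of $G_0$-modules.
Hence the bialgebra $G_1=G\otimes_{G_0}\bZ[\tau]$ is isomorphic to $Z$ as a coalgebra, and (2) holds.
Modulo $p$, the Lie algebras of $|G_0|$ and $|G_1|$ are a subspace and a quotient of the Lie algebra of $|G|$, compatibly with $p$th powers.
This gives (1).
By (2), the square \eqref{eq:square} is obtained from its bottom row by taking the product with $G_0$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $R=\Ssyn$.
The two conditions are necessary by Lemma~\ref{lem:frobenius} and Proposition~\ref{prop:weights}.

\emph{Existence.}
Let $\overline G\in\FG(\Zsyn)$ satisfy both conditions, and decompose it as in Lemma~\ref{lem:classical}.
By Corollary~\ref{cor:overS}, the map $|\overline G|\to|\overline G_1|$ lifts to a map $K\to K_1$ in $\FG(\bS)$.
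Put $G_1=\Def(K_1)$.
Its base change is $\overline G_1$, by Theorem~\ref{thm:B} for $\Zsyn$.

Let $V$ be a free $R$-module lifting $\overline G_0$.
Lemma~\ref{lem:classical}(2) gives a projection $|\overline G|_{\Zsyn}\to\overline G_0$.
Since $K_R$ is free, this lifts to a module map $K_R\to V$.
The induced map $K_R\to V\otimes(K_1)_R$ is an equivalence by Remark~\ref{rmk:nakayama}.
So by Lemma~\ref{lem:pullback}, the fiber product
\[
G=K_R\times_{(K_1)_R}G_1
\]
exists in coalgebras, hence in bialgebras, and it is connective.
Its base change is $\overline G$, by Lemma~\ref{lem:classical}(3).

\emph{Decomposition of an arbitrary lift.}
Let $G\in\FG(R)$.
Let $K_0\in\FG(\bS)$ lift $|\overline G_0|$, and put $G_0=(K_0)_R$.
By Lemma~\ref{lem:constant}(2), the inclusion $\overline G_0\to\overline G$ lifts to a map $G_0\to G$.
Its cofiber in bialgebras is $G_1=G\otimes_{G_0}R$.
This is connective, and it base-changes to $\overline G_1$ by Lemma~\ref{lem:classical}(2).
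So $G_1\in\FG_1(R)$.
As in the previous step, the fiber product $|G|_R\times_{|G_1|_R}G_1$ exists and is connective.
The map from $G$ to it becomes an equivalence over $\Zsyn$, so it is an equivalence.
Thus \eqref{eq:square} is a pullback over $\Ssyn$ as well.

\emph{Full faithfulness.}
Let $G,G'\in\FG(R)$.
The square \eqref{eq:square} for $G'$ and Lemma~\ref{lem:constant}(1) give
\[
\Map(G,G')\simeq\Map(|G|,|G'|)\times_{\Map(|G|,|G_1'|)}\Map(G,G_1')\,.
\]
A homomorphism $\overline G_0\to\overline G{}'_1$ sends each coordinate to an element of weight $1$ in $\bZ[\tau][[y]]$, which is zero.
So $\Map(G_0,G_1')$ is contractible by Lemma~\ref{lem:constant}(2).
The cofiber sequence for $G$ and Theorem~\ref{thm:B} now give
\[
\Map(G,G_1')\simeq\Map(G_1,G_1')\simeq\Map(|G_1|,|G_1'|)\,.
\]
The same formulas hold over $\Zsyn$, compatibly with base change.
They express $\Map(G,G')$ in terms of mapping spaces in $\FG(\bS)$, so Corollary~\ref{cor:overS} finishes the proof.
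\end{proof}

\subsection{Consequences}\label{sec:consequences}

\begin{corollary}\label{cor:unique}
The space of connective bialgebras over $\Ssyn$ together with an identification of their base change with $\fil^*_{\deg}\Int(\bZ)$ is contractible.
The group $\bH_{\mathrm{syn}}$ of \cite{HM24} is the spectrum of this unique lift.
Its space of endomorphisms is the discrete ring $\bZ$, and its commutative group structure refines uniquely to that of an abelian group object.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:A} for the law $x+y+\tau xy$, whose endomorphism ring is $\bZ$.
The bar construction defining $\Ssyn_{\Int(\bZ)}$ has a skeletal filtration with quotients $\Ssyn(-n)$.
It is therefore connective, and it is a point of this space.
Finally, $\FG(\Ssyn)$ is equivalent to an additive ordinary category, and every object of such a category is an abelian group object in exactly one way.
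\end{proof}

\begin{example}
Filter the free binomial ring $\Int(\bZ)^{\otimes d}$ by weighted degree, giving the generators degrees $w_1,\dots,w_d\geq0$.
By Theorem~\ref{thm:A}, it lifts to a connective synthetic bialgebra if and only if every $w_i\leq1$.
These lifts are coherently functorial in all filtration-preserving linear maps of the generators.
\end{example}

\begin{example}
Choose a sign $a_p=\pm1$ for each prime, and extend it to a completely multiplicative function $n\mapsto a_n$.
Then $\sum_na_nx^n/n$ is the logarithm of an ordinary formal group over $\bZ$, and different choices give non-isomorphic groups \cite{Hon70}.
So there are uncountably many one-dimensional formal groups of weight $1$ over $\Ssyn$.
The choice $a_n=1$ gives the Cartier dual of $\bH_{\mathrm{syn}}$.
\end{example}

\section{The Universal Property of the Synthetic Sphere}

We now prove Theorem~\ref{thm:C}.
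In \S\ref{sec:liftMU} we show that a lift of the degree filtration produces a pure lift of $\MU$.
In \S\ref{sec:proofC} we descend from $\MU$ to the sphere.

Let $\Gm\in\FG(\bS)$ be the formal multiplicative group of \cite[\S1.6]{Ell2}.
Its ring of functions is the completion of $\bS[\bZ]=\bS[t^{\pm1}]$ at $t-1$.
By Corollary~\ref{cor:overS}, it is the unique lift of the bialgebra $\Int(\bZ)$.

\begin{definition}\label{def:lift}
A \emph{lift of the degree filtration} to a base $R$ is an object $G\in\FG_1(R)$ together with an equivalence $|G|\simeq R^0\otimes\Gm$.
\end{definition}

If $R^0=\bS$, this is the same as a connective $R$-bialgebra together with an identification of its base change along $R\to\Zsyn$ with $\fil^*_{\deg}\Int(\bZ)$.
This follows from Corollary~\ref{cor:overS} and from Theorem~\ref{thm:B} for $\Zsyn$.

\subsection{From the degree filtration to complex bordism}\label{sec:liftMU}

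Fix a $1$-bounded base $R$.
Call a pure $R^0$-module \emph{liftable} if it is the generic fiber of a pure $R$-module.
For an $R^0$-module $Z$, put $H_nZ=\pi_n(Z\otimes_{R^0}k)$.

\begin{lemma}\label{lem:quotient}
Let $Z$ be a pure $R^0$-module.
Suppose that for each $j$ there are a pure $R$-module $Y$ and a map $|Y|\to Z$ that is surjective on $H_{2j}$.
Then $Z$ is liftable.
\end{lemma}

\begin{proof}
We lift the skeleta of $Z$ by induction.
Suppose that $Z_{j-1}$ has been lifted, and choose $|Y|\to Z$ for the index $j$.
For connectivity reasons, it restricts to a map of pairs $(|Y_j|,|Y_{j-1}|)\to(Z_j,Z_{j-1})$.
The induced map $|Y_j/Y_{j-1}|\to Z_j/Z_{j-1}$ is a map of shifted free modules that is surjective on $\pi_{2j}$, so it has a section $s$.
The attaching map of $Z_j$ is then the composite
\[
Z_j/Z_{j-1}\xrightarrow{\ s\ }|Y_j/Y_{j-1}|\longrightarrow|Y_{j-1}|[1]\longrightarrow Z_{j-1}[1]\,.
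\]
The middle map is the generic fiber of the attaching map of $Y_j$.
The two outer maps lift by Proposition~\ref{prop:pure}.
So the composite lifts, and the fiber of its lift is a lift of $Z_j$.
\end{proof}

\begin{proposition}\label{prop:MU}
The degree filtration lifts to $R$ if and only if $R^0\otimes\Sigma^\infty_+\CP^\infty$ is liftable.
In that case $R^0\otimes\MU$ is liftable.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:koszul} to the map $R^0[\bZ]\to(R^0\otimes\Gm)^\vee$ and the class $t-1$. This gives
\[
\BAR^2\bigl((R^0\otimes\Gm)^\vee\bigr)\simeq\BAR^2(R^0[\bZ])\simeq R^0\otimes\Sigma^\infty_+\CP^\infty\,.
\]
The first claim now follows from Proposition~\ref{prop:def}. Indeed, by full faithfulness, a lift of the pointed hyperplane inherits the monoid structure.

Let $P$ be a pure lift of this module, and put $Q=\Sigma^{-2}\Sigma^\infty\CP^\infty=\MU(1)$.
Then $(P/P_0)[-2](-1)$ is a pure lift of $R^0\otimes Q$, so every $R^0\otimes Q^{\otimes j}$ is liftable.
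We have $H_*(\MU;\bZ)=\bZ[b_1,b_2,\dots]$, and the image of $H_*(Q;\bZ)$ is spanned by $1$ and the $b_i$.
Hence the product map $Q^{\otimes j}\to\MU$ is surjective on $H_{2j}$, and Lemma~\ref{lem:quotient} applies.
\end{proof}

\subsection{Descent to the sphere}\label{sec:proofC}

The following fact is known \cite{GIKR22, Pst23a}; we recall the argument.

\begin{lemma}\label{lem:MUpure}
The $\Ssyn$-module $\tau_{\geq2*}(\MU^{\otimes n+1})$ is pure for every $n\geq0$.
\end{lemma}

\begin{proof}
For a pure spectrum $Z$, put $\Gamma Z=\Tot\tau_{\geq2*}(Z\otimes\MU^{\otimes\bullet+1})$.
The spectra $Z\otimes\MU^{\otimes m+1}$ are even, so $\Gamma$ preserves cofiber sequences of pure spectra.
It sends $\bS[2j]$ to $\Ssyn[2j](j)$.

Suppose that the cells of $Z$ have dimension at least $2j$.
The cobar complex shows that $\Ext^{s,2w}(\MU_*,\MU_*Z)$ vanishes unless $w\geq s+j$.
So $\gr^w\Gamma Z$ vanishes for $w<j$ and is $(w+j)$-connective otherwise, and the complete object $\Gamma Z$ is $2j$-connective.
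It follows that $\Gamma$ commutes with the colimit of the skeleta of any pure spectrum, so $\Gamma Z$ is always pure.
For $Z=\MU^{\otimes n+1}$, descent for the even filtration \cite{HRW22} gives $\tau_{\geq2*}Z=\fil^*_{\ev}Z\simeq\Gamma Z$ as $\Ssyn$-modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The space of lifts is empty or contractible, by Proposition~\ref{prop:def}.
Given a map $\Ssyn\to R$, the base change of $\Def(\Gm)$ is a lift.

Conversely, suppose that a lift exists, and put $W^\bullet=\tau_{\geq2*}(\MU^{\otimes\bullet+1})$.
Let $\mathcal{Z}$ be the space of pairs $(B^\bullet,g)$, where $B^\bullet$ is a cosimplicial $R$-algebra with pure terms, and $g\colon W^\bullet\to B^\bullet$ is a map of cosimplicial filtered $\bE_\infty$-rings that induces an equivalence $R^0\otimes\MU^{\otimes\bullet+1}\simeq|B^\bullet|$.
We claim that $\mathcal{Z}$ is contractible.

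Any tensor power of $W^n$, formed in filtered spectra, is $2w$-connective in each weight $w$.
For a pure module $B$, the spectrum $|B|/B^w$ is $(2w-1)$-truncated by Lemma~\ref{lem:truncated}(1).
So maps of filtered $\bE_\infty$-rings from $W^n$ to a pure $R$-algebra are the same as maps between the generic fibers.
Hence $\mathcal{Z}$ is the space of lifts of $R^0\otimes\MU^{\otimes\bullet+1}$ to a cosimplicial $R$-algebra with pure terms.
By Propositions~\ref{prop:pure} and~\ref{prop:MU}, this space is contractible.
Its point is the \v{C}ech conerve of $R\to M$, where $M$ is the pure lift of the algebra $R^0\otimes\MU$.

The fiber of $R\to M$ is $1$-connective, so $R\simeq\Tot B^\bullet$.
Totalizing $g$ thus defines a map
\[
\mathcal{Z}\longrightarrow\Map_{\CAlg}(\Ssyn,R)\,,
\]
and in particular the target is nonempty.
In the other direction, a map $f\colon\Ssyn\to R$ determines the point $B^\bullet=R\otimes_{\Ssyn}W^\bullet$ of $\mathcal{Z}$, by Lemma~\ref{lem:MUpure}.
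Totalizing $W^\bullet\to B^\bullet$ recovers $f$, naturally in $f$.
So $\Map_{\CAlg}(\Ssyn,R)$ is a retract of $\mathcal{Z}$, and is contractible.
\end{proof}

\begin{corollary}
Let $E$ be a connective $\bE_\infty$-ring.
The degree filtration lifts to $\tau_{\geq2*}E$ if and only if $E$ is complex orientable.
\end{corollary}

\begin{proof}
A pure module over $\tau_{\geq2*}E$ is $2j$-connective in weight $j$, so all of its attaching maps vanish.
The criterion of Proposition~\ref{prop:MU} then says that $E\otimes\Sigma^\infty_+\CP^\infty$ is a sum of even shifts of $E$.
This is equivalent to complex orientability.
\end{proof}

\section{The Binomial Monad}

The proof of Theorem~\ref{thm:D} does not use the previous sections.
It plays two facts against each other: the first $p$-torsion class in $\pi_*\bS$ is killed by $p$, while the generator $x\in\Int(\bZ)$ lies in the image of $f(x)\mapsto f(px)$ modulo $p$.

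\begin{proof}[Proof of Theorem~\ref{thm:D}]
Suppose that $T$ and $u$ exist.
Put $n=2p-3$, and let $\alpha\in\pi_n\bS$ have order $p$.
The spectrum $X=|T(M)|\otimes\tau_{\leq n}\bS$ has a finite filtration with quotients $(\Int(\bZ)\otimes\pi_i\bS)[i]$.
So $\pi_0X=\Int(\bZ)$ and $\pi_nX=\Int(\bZ)\otimes\pi_n\bS$.
Since $x$ is part of a basis of $\Int(\bZ)$, we have $\alpha\cdot x\neq0$.

The functor $T$ induces a map $\Omega^\infty\bS=\Map(M,M)\to\Omega^\infty\map(X,X)$ that respects composition.
Take $\pi_n$ at the base point $0$, and translate the base point $T(0)$ of the target to $0$.
This gives a homomorphism
\[
\delta\colon\pi_n\bS\longrightarrow\pi_n\map(X,X)\,.
\]
Precomposition with $p$ fixes the base point $0$ and acts on $\pi_n\bS$ as multiplication by $p$.
Hence, by functoriality of $T$ and naturality of $u$,
\[
\delta(\alpha)\circ T(p)=\delta(p\alpha)=0\qquad\text{and}\qquad\delta(\alpha)(x)=\alpha\cdot x\,.
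\]
By Lucas's theorem, $\binom{pm}{p}\equiv m$ modulo $p$ for all $m\geq0$.
So $x=\binom{px}{p}+pg$ for some $g\in\Int(\bZ)$.
We conclude that
\[
\alpha\cdot x=\delta(\alpha)\left(T(p)\tbinom{x}{p}\right)+p\,\delta(\alpha)(g)=0+\delta(p\alpha)(g)=0\,,
\]
which is a contradiction.
\end{proof}

\begin{rmk}
The same proof applies to spectra in place of synthetic spectra, and after localization at any prime.
What does lift is the free binomial ring as a functor on lattices with a two-step filtration, by Theorem~\ref{thm:A}.
The obstruction comes from the higher homotopy of $\Map(M,M)$, which lattices do not see.
\end{rmk}

\begin{thebibliography}{GIKR22}

\bibitem[Ant23]{Ant23} B.~Antieau, \emph{Spherical Witt vectors and integral models for spaces}, arXiv:2308.07288.

\bibitem[AR24]{AR24} B.~Antieau and N.~Riggenbach, \emph{Cyclotomic synthetic spectra}, arXiv:2411.19929.

\bibitem[CNY24]{CNY24} S.~Carmeli, T.~Nikolaus and A.~Yuan, \emph{Maps between spherical group rings}, arXiv:2405.06448.

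\bibitem[Dri23]{Dri23} V.~Drinfeld, \emph{A 1-dimensional formal group over the prismatization of $\mathrm{Spf}\,\bZ_p$}, arXiv:2107.11466.

\bibitem[GIKR22]{GIKR22} B.~Gheorghe, D.~C.~Isaksen, A.~Krause and N.~Ricka, \emph{$\mathbb{C}$-motivic modular forms}, J. Eur. Math. Soc. \textbf{24} (2022), 3597--3628.

\bibitem[Gun80]{Gun80} J.~H.~C.~Gunawardena, \emph{Segal's conjecture for cyclic groups of (odd) prime order}, J.~T.~Knight Prize Essay, Cambridge, 1980.

\bibitem[HM24]{HM24} A.~Hedenlund and T.~Moulinos, \emph{The synthetic Hilbert additive group scheme}, arXiv:2411.17441.

\bibitem[Hon70]{Hon70} T.~Honda, \emph{On the theory of commutative formal groups}, J. Math. Soc. Japan \textbf{22} (1970), 213--246.

\bibitem[HRW22]{HRW22} J.~Hahn, A.~Raksit and D.~Wilson, \emph{A motivic filtration on the topological cyclic homology of commutative ring spectra}, arXiv:2206.11208.

\bibitem[KSZ23]{KSZ23} D.~Kubrak, G.~Shuklin and A.~Zakharov, \emph{Derived binomial rings I: integral Betti cohomology of log schemes}, arXiv:2308.01110.

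\bibitem[Lin80]{Lin80} W.~H.~Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 449--458.

\bibitem[Lur17a]{Ell1} J.~Lurie, \emph{Elliptic cohomology I: Spectral abelian varieties}, 2017.

\bibitem[Lur17b]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Lur18]{Ell2} J.~Lurie, \emph{Elliptic cohomology II: Orientations}, 2018.

\bibitem[MNN17]{MNN17} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

\bibitem[Mou24]{Mou24} T.~Moulinos, \emph{Filtered formal groups, Cartier duality, and derived algebraic geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Art.~2.

\bibitem[MRT22]{MRT22} T.~Moulinos, M.~Robalo and B.~To\"en, \emph{A universal Hochschild--Kostant--Rosenberg theorem}, Geom. Topol. \textbf{26} (2022), 777--874.

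\bibitem[NS18]{NS18} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Pst23a]{Pst23a} P.~Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. \textbf{232} (2023), 553--681.

\bibitem[Pst23b]{Pst23b} P.~Pstr\k{a}gowski, \emph{Perfect even modules and the even filtration}, arXiv:2304.04685.

\bibitem[Sza26]{Sza26} R.~Szafarczyk, \emph{An obstruction to lifting schemes to spectral schemes}, arXiv:2607.11853.

\end{thebibliography}

\end{document}
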